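\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\del}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Prescribing the Second Chern--Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence theorems for Hermitian metrics with prescribed second
Chern--Ricci curvature. On an arbitrary complex manifold we treat all data lying
uniformly above an explicit threshold, which is sharp. The equation is solved
exactly if the manifold is noncompact, and up to a multiple of the metric if it
is compact. Up to scale, this realizes every positive Hermitian form on the
standard Hopf manifold, and every strictly $\frac1{n+1}$-pinched one on $\CP^n$.
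On smoothly bounded domains in Stein manifolds we solve the Dirichlet problem
with no restriction on the data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the prescribed Ricci curvature problem in Hermitian
geometry. Let $M$ be a connected complex manifold of complex dimension
$n\geq2$, let $g$ be a Hermitian metric, and write $\Omega$ for the curvature of
its Chern connection. The \emph{second Chern--Ricci curvature} is
$S(g)_{i\bar j}=g^{k\bar l}\Omega_{k\bar l i\bar j}$. Given a smooth Hermitian
form $P$ on $T^{1,0}M$, we ask for a metric satisfying
\begin{equation}\label{main}
S(g)=P.
\end{equation}
If $M$ is compact K\"ahler and $P$ is a closed form representing $2\pi c_1(M)$,
then Yau's theorem \cite{Yau} provides a solution. When $P$ is not closed no
solution is K\"ahler, and (\ref{main}) is a quasilinear system for all $n^2$
components of $g$.

Our hypothesis on $P$ refers to a background Hermitian metric $h$. For $h$-unit
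vectors $e,e'\in T^{1,0}_xM$ consider the Hermitian form
\[
\Theta_{e,e'}(v,\bar v)=\Omega^h(v,\bar v,e,\bar e)-\Omega^h(v,\bar v,e',\bar e').
\]
Let $\sigma_h(x)$ be the maximum, over $e$ and $e'$, of the sum of the positive
eigenvalues of $\Theta_{e,e'}$ with respect to $h$. The form $\sigma_hh$ depends
only on the conformal class of $h$. Let $p_-$ and $p_+$ be the least and
greatest eigenvalues of $P$ with respect to $h$. We call $P$ \emph{admissible}
if, for some $h$,
\begin{equation}\label{adm}
p_->\sigma_h \qquad\text{and}\qquad
\kappa:=\sup\frac{p_+}{p_--\sigma_h}<\infty .
\end{equation}
On a compact manifold this just says $P>\sigma_hh$. By a \emph{Ricci form} we
mean a tensor $\rho_{i\bar j}=-\del_i\del_{\bar j}\log\Upsilon$, where $\Upsilon$
is a smooth volume form.

\begin{thm}\label{general}
Let $P$ be an admissible Hermitian form on a connected complex manifold $M$.
\begin{enumerate}
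\item If $M$ is noncompact, there is a smooth Hermitian metric with $S(g)=P$.
\item If $M$ is compact, there is a smooth Hermitian metric with $S(g)=P+fg$,
where $f\equiv-1$, or $f\equiv0$, or $f>0$. If $P>\rho$ for some Ricci form
$\rho$, one can take $f\equiv-1$.
\end{enumerate}
\end{thm}

Admissibility restricts the size of $P$, and not the manifold or the conformal
class of $P$. Indeed, if $P_0$ is any positive form, then taking $h=P_0$ shows
that $\phi P_0$ is admissible for each smooth function $\phi>2\sigma_{P_0}$. On
a noncompact manifold all of these forms are therefore second Chern--Ricci
curvatures. On a compact manifold, $S(g)+g=\lambda P_0$ is solvable for all
large $\lambda$.

Since $S$ is invariant under scaling of $g$, in the compact case one can only
expect to prescribe it up to a constant factor. We can do this when $P$ also
satisfies an upper bound.

\begin{thm}\label{compact}
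Let $M$ be compact. Suppose $\sigma_hh<P\leq\rho$ for some Hermitian metric $h$
and some Ricci form $\rho$. Then $S(g)=\lambda P$ for a smooth Hermitian metric
$g$ and a constant $\lambda\geq1$.
\end{thm}

The same argument covers a family of non-K\"ahler manifolds, and we obtain the
following.

\begin{cor}\label{examples}
The equation $S(g)=\lambda P$ has a smooth solution with a constant $\lambda>0$
in each of the following cases.
\begin{enumerate}
\item $M=\CP^n$, and $c\,h_{FS}<P\leq(n+1)c\,h_{FS}$ for a constant $c>0$.
\item $M=(\C^n\setminus0)/(z\sim2z)$, and $P$ is any positive Hermitian form.
\end{enumerate}
\end{cor}

In the presence of a strictly plurisubharmonic function, the boundary value
problem needs no condition on the size or the sign of $P$.

\begin{thm}\label{dirichlet}
Let $X$ be the closure of a smoothly bounded, relatively compact domain in a
Stein manifold $M$. For every smooth Hermitian form $P$ on $X$ and every smooth
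Hermitian metric $h$ on $T^{1,0}M|_{\del X}$, there is a smooth Hermitian metric
$g$ on $X$ with $S(g)=P$ and $g|_{\del X}=h$.
\end{thm}

On closed manifolds some hypothesis is needed. We show that on $(\CP^1)^n$ the
inequality $P>\sigma_hh$ in Theorem \ref{general} cannot be weakened to
$P\geq\sigma_hh$, and that some K\"ahler forms are not proportional to any second
Chern--Ricci curvature. Our conditions are nevertheless only sufficient. We do
not determine the full image of $S$ on a closed manifold, and we do not prove
uniqueness.

Two lines of earlier work lead to (\ref{main}). The first is the Riemannian
problem, for which DeTurck \cite{DeT} proved local existence for nondegenerate
data, Hamilton \cite{Ham} treated data near the round metric, and DeTurck and
Koiso \cite{DK} found global obstructions. In the Hermitian setting the Einstein
equation $S(g)=fg$ was studied in \cite{GI} and \cite{ACS2}. Streets and Tian
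\cite{ST} observed that $S$ is an elliptic operator on Hermitian metrics, with no
gauge to be fixed, and our proofs rest on this fact.

The second line, which is closer, concerns metrics on a holomorphic vector
bundle when the metric on the base is held fixed. In that setting Donaldson
\cite{Don} solved the Dirichlet problem for the Hermitian--Yang--Mills equation.
Wang, Yang and Yau \cite{WYY} recently proved that if one metric has positive
mean curvature, then every positive form is a mean curvature; see also
\cite{FWYY}. Those equations are semilinear. In (\ref{main}) the unknown metric
also takes the trace, so uniform ellipticity is part of what must be proved. The
example of $(\CP^1)^n$ shows that the theorem of \cite{WYY} does not carry over
as stated. Apart from the K\"ahler case, we know of no earlier global existence
theorem for (\ref{main}).

The paper is arranged as follows. Section 2 collects curvature identities. In
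section 3 we bound the conformal class of a solution, and in section 4 we bound
its derivatives by means of a Liouville theorem. The three theorems are proved in
section 5. Section 6 contains the examples and the obstruction, and section 7
lists what remains open.

\section{Curvature Identities}

For a Hermitian form $B$ we abbreviate $B(v,\bar v)$ to $B(v)$. We set
$\Delta_g=g^{k\bar l}\del_k\del_{\bar l}$. In holomorphic coordinates
\begin{equation}\label{curv}
\Omega_{k\bar li\bar j}=-\del_k\del_{\bar l}g_{i\bar j}
+g^{p\bar q}\del_kg_{i\bar q}\,\del_{\bar l}g_{p\bar j}.
\end{equation}
From this one reads off, for any real function $\phi$,
\begin{equation}\label{conformal}
S(e^\phi g)=S(g)-(\Delta_g\phi)\,g,\qquad \tr_gS(g)=-\Delta_g\log\det g .
\end{equation}
For a $(1,0)$-form $\xi$, let $\xi^\sharp$ be the vector with
$\xi=g(\cdot,\overline{\xi^\sharp})$.

\begin{lemma}\label{bochner}
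Given a holomorphic vector field $v$ and a holomorphic one-form $\xi$, both
without zeros, we have
\begin{align*}
\Delta_g|v|^2_g&\geq-S(v),&\Delta_g\log|v|_g^2&\geq-S(v)/|v|_g^2,\\
\Delta_g|\xi|^2_g&\geq S(\xi^\sharp),&
\Delta_g\log|\xi|_g^2&\geq S(\xi^\sharp)/|\xi|_g^2 .
\end{align*}
\end{lemma}

\begin{proof}
The Bochner formulas for the Chern connection are
\begin{equation}\label{boch}
\begin{split}
\del_k\del_{\bar l}|v|^2&=\langle\nabla_kv,\nabla_lv\rangle-\Omega_{k\bar l}(v),\\
\del_k\del_{\bar l}|\xi|^2&=\langle\nabla_k\xi,\nabla_l\xi\rangle
+\Omega_{k\bar l}(\xi^\sharp).
\end{split}
\end{equation}
Tracing gives the left column. The right column follows from
$\bigl|\del|v|^2\bigr|^2\leq|v|^2|\nabla v|^2$ and its analogue for $\xi$.
\end{proof}

Now fix $h$, with Chern connection $D$, and define
\begin{gather*}
L_g=\tfrac12g^{k\bar l}(D_kD_{\bar l}+D_{\bar l}D_k),\qquad
N(g)_{i\bar j}=g^{k\bar l}g^{p\bar q}D_kg_{i\bar q}D_{\bar l}g_{p\bar j}.
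\end{gather*}
Let $R(g)$ be the Hermitian part of the tensor
$g^{k\bar l}\,\Omega^h_{k\bar li}{}^{p}\,g_{p\bar j}$. The operator $L_g$
preserves Hermitian forms, commutes with $\tr_h$, and equals $\Delta_g$ on
functions.

\begin{lemma}\label{background}
We have $S(g)=-L_gg+N(g)+R(g)$. If $e$ is an eigenvector of $g$ with respect to
$h$, with eigenvalue $a$, then
$R(g)(e)=a\,g^{k\bar l}\Omega^h_{k\bar l}(e)$.
\end{lemma}

\begin{proof}
The two Chern connections differ by the tensor $g^{p\bar q}D_kg_{i\bar q}$.
Applying $-D_{\bar l}$ and lowering the index $p$ with $g$ gives
\[
\Omega_{k\bar li\bar j}=\Omega^h_{k\bar li}{}^{p}g_{p\bar j}
-D_{\bar l}D_kg_{i\bar j}+g^{p\bar q}D_kg_{i\bar q}D_{\bar l}g_{p\bar j}.
\]
Contract with $g^{k\bar l}$ and take Hermitian parts. The second claim holds
because $g(\cdot,\bar e)=a\,h(\cdot,\bar e)$.
\end{proof}

On a closed manifold we will use the following average. It is integration
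against the normalized measure of Gauduchon \cite{Gau}.

\begin{lemma}\label{mean}
Let $M$ be compact. For each smooth function $f$ there is a unique constant
$c_g(f)$ such that $f-c_g(f)$ lies in the image of $\Delta_g$. The functional
$c_g$ is linear, and for every smooth $\phi$,
\[
\min(f-\Delta_g\phi)\leq c_g(f)\leq\max(f-\Delta_g\phi).
\]
\end{lemma}

\begin{proof}
The operator $\Delta_g$ has index zero. By the maximum principle its kernel
consists of the constants, and its image contains no nonzero constant. This gives
existence, uniqueness and linearity. For the inequalities, write
$f-\Delta_g\phi=c_g(f)+\Delta_g\psi$ and evaluate at the extrema of $\psi$.
\end{proof}

\section{The Zeroth Order Estimate}

In this section and the next, $X$ is either a closed complex manifold or the
closure of a smoothly bounded, relatively compact domain. By (\ref{conformal}),
the condition that $S(g)-P$ be a function times $g$ depends only on the conformal
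class of $g$. We solve for the conformal class first. For $t\in[0,1]$ put
$P_t=tP+(1-t)h$, and consider
\begin{equation}\label{family}
S(g)-(1-t)R(g)=P_t+fg\quad\text{for some function }f.
\end{equation}
Let $a$ and $b$ be the least and greatest eigenvalues of $g$ with respect to $h$,
and let $w=\log(b/a)$.

\begin{lemma}\label{maximum}
Let $g$ be a $C^2$ solution of (\ref{family}) and let $\psi$ be smooth. Suppose
$w+\psi$ has a local maximum at an interior point $x$. Let $e,e'$ be $h$-unit
eigenvectors for $a,b$ at $x$. Then at $x$
\[
\frac{P_t(e)-t\sigma_h}{a}+\Delta_g\psi\leq\frac{P_t(e')}{b}.
\]
\end{lemma}

\begin{proof}
Near $x$, extend $e'$ to a holomorphic vector field $v$, and extend
$h(\cdot,\bar e)$ to a holomorphic one-form $\xi$, in such a way that $Dv$ and
$D\xi$ vanish at $x$. Put
\[
w_1=\log\frac{|\xi|_g^2}{|\xi|_h^2},\qquad w_2=\log\frac{|v|_g^2}{|v|_h^2}.
\]
Then $w_1\leq-\log a$ and $w_2\leq\log b$, with equality at $x$. Hence
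$w_1+w_2+\psi$ has a local maximum at $x$.

At $x$ we have $\xi^\sharp=e/a$, $|\xi|_g^2=1/a$ and $|v|_g^2=b$. We apply Lemma
\ref{bochner} to $g$ and (\ref{boch}) to $h$. Using also (\ref{family}) and Lemma
\ref{background}, we find
\begin{align*}
\Delta_gw_1&\geq\frac{S(e)}a-g^{k\bar l}\Omega^h_{k\bar l}(e)
=\frac{P_t(e)}a+f-t\,g^{k\bar l}\Omega^h_{k\bar l}(e),\\
\Delta_gw_2&\geq-\frac{S(e')}b+g^{k\bar l}\Omega^h_{k\bar l}(e')
=-\frac{P_t(e')}b-f+t\,g^{k\bar l}\Omega^h_{k\bar l}(e').
\end{align*}
The function $f$ cancels in the sum, so
\[
0\geq\frac{P_t(e)}a-\frac{P_t(e')}b-t\tr_g\Theta_{e,e'}+\Delta_g\psi .
\]
In an $h$-unitary frame diagonalizing $\Theta_{e,e'}$ we have
$0<g^{k\bar k}\leq1/a$ for each $k$. Thus $\tr_g\Theta_{e,e'}\leq\sigma_h/a$,
which finishes the proof.
\end{proof}

\begin{prop}\label{czero}
Let $g$ be a $C^2$ solution of (\ref{family}) on $X$, with $g=h$ on $\del X$.
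\begin{enumerate}
\item If $t=0$, then $g$ is conformal to $h$.
\item If (\ref{adm}) holds on $X$, then $b/a\leq\kappa$.
\item If $X$ carries a smooth strictly plurisubharmonic function, then $b/a$ is
bounded by a constant depending only on $X$, $h$ and $P$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $w\geq0$ on $X$ and $w=0$ on $\del X$, so $w$ attains its maximum at an
interior point. Apply Lemma \ref{maximum} there with $\psi=0$. If $t=0$ we get
$b\leq a$, proving (1). Under (\ref{adm}) we get
\[
\frac ba\leq\frac{tp_++1-t}{t(p_--\sigma_h)+1-t}\leq\kappa ,
\]
since $\kappa\geq1$. This proves (2).

For (3), choose $A$ with $-Ah\leq P_t\leq Ah$ for all $t$. Scale the given
function $\psi$ so that $\del_i\del_{\bar j}\psi\geq Bh_{i\bar j}$ with
$B>2A+\max\sigma_h$. Then $\Delta_g\psi\geq B/a$. The left side of the inequality
in Lemma \ref{maximum} now exceeds $A/a$, while the right side is at most $A/a$.
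So $w+\psi$ attains its maximum on $\del X$, and $w\leq\max\psi-\min\psi$.
\end{proof}

\section{Derivative Estimates}

We select a metric in each conformal class by writing
\[
g=h+u,\qquad \tr_hu=0 .
\]
Then $a\leq1\leq b$, so a bound $b/a\leq K$ gives
\begin{equation}\label{equiv}
K^{-1}h\leq g\leq Kh .
\end{equation}
Let $\pi_gB=B-\frac1n(\tr_hB)g$. This is the projection onto $h$-traceless forms
whose kernel is spanned by $g$. Since $L_gg=L_gu$ is $h$-traceless, Lemma
\ref{background} shows that (\ref{family}) is equivalent to
\begin{equation}\label{system}
L_gu=\pi_g\bigl(N(g)+tR(g)-P_t\bigr).
\end{equation}
This system has scalar principal part and is quadratic in $Du$. Boundedness alone
does not give regularity for such systems, so we use the fact that both $g$ and
$g^{-1}$ produce subsolutions. The use of a family of subsolutions together with
the weak Harnack inequality comes from the Evans--Krylov theorem. Streets and
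Warren \cite{SW} applied it to a related equation. For Calabi-type estimates
along Hermitian flows see \cite{GV}.

\begin{lemma}\label{liouville}
Let $U$ be $\C^n$ or a closed real half-space in $\C^n$. Let $g$ be a $C^2$
Hermitian metric on $U$ which is uniformly equivalent to the Euclidean metric and
constant on $\del U$. If $S(g)=fg$ for some function $f$, then $g$ is conformal
to a constant metric.
\end{lemma}

\begin{proof}
After a conformal change we may assume $\det g=1$. Then (\ref{conformal}) gives
$S(g)=0$. By Lemma \ref{bochner}, for constant $v$ and $\xi$ the functions
$|v|_g^2$ and $|\xi|_g^2$ are bounded subsolutions of the uniformly elliptic
operator $\Delta_g$. We will find a constant metric $g_\infty$ with
\begin{equation}\label{squeeze}
|v|_g^2\leq|v|_{g_\infty}^2,\qquad|\xi|_g^2\leq|\xi|^2_{g_\infty}
\qquad\text{for all }v,\xi .
\end{equation}
The first inequality says $g\leq g_\infty$ and the second says $g\geq g_\infty$,
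so this suffices.

Suppose first that $U=\C^n$. Let $\phi$ be a bounded subsolution with supremum
$m$. The weak Harnack inequality \cite[Theorem 9.22]{GT} gives $p>0$ and $C$,
independent of $r$, with
\[
\Bigl(\frac1{|B_r|}\int_{B_r}(m-\phi)^p\Bigr)^{1/p}\leq C\inf_{B_r}(m-\phi).
\]
The right side tends to zero as $r\to\infty$. Hence $\phi(r\,\cdot)\to m$ in
measure on the unit ball. Apply this to the functions $|v|_g^2$. By polarization,
$g(r\,\cdot)$ converges in measure to a constant positive form $g_\infty$.
Consequently $|v|^2_g$ and $|\xi|_g^2$, rescaled in the same way, converge in
measure to $|v|^2_{g_\infty}$ and $|\xi|^2_{g_\infty}$. These limits are their
suprema, which is (\ref{squeeze}).

Now suppose $U=\{x_1\geq0\}$ in real affine coordinates $(x_1,x')$, and let
$g_\infty$ be the boundary value. For a large constant $C\geq1$, independent of
$r$, the function
\[
\Phi_r=\frac{|x'|^2}{r^2}+C\Bigl(\frac{2x_1}r-\frac{x_1^2}{r^2}\Bigr)
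\]
is a nonnegative supersolution on the cylinder $\{0\leq x_1\leq r,\ |x'|\leq r\}$.
It is at least $1$ on the top and the side. So a bounded subsolution $\phi$
vanishing on $\del U$ satisfies $\phi\leq(\sup|\phi|)\Phi_r$ on the cylinder.
Letting $r\to\infty$ gives $\phi\leq0$, and (\ref{squeeze}) follows.
\end{proof}

\begin{prop}\label{gradient}
Fix $X$, $h$, $K$ and a Lipschitz function $\eta:X\to[0,1]$. There is a constant
$C$ with the following property. Suppose $\|P\|_{C^1}\leq K$ and $t\in[0,1]$. Let
$u$ be a smooth solution of (\ref{system}) which satisfies (\ref{equiv}) and
vanishes on $\del X\cap\{\eta>0\}$. Then $\eta|Du|\leq C$.
\end{prop}

\begin{proof}
Suppose not. Then there are data $t_j,P_j$, solutions $u_j$, and maximum points
$x_j$ of $\eta|Du_j|$ at which this function tends to infinity. Put
$m_j=|Du_j|(x_j)$, so that $m_j\to\infty$. Since $\eta(x_j)m_j\to\infty$, for each
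fixed $r$ and large $j$ we have $\eta\geq\eta(x_j)/2$ on the ball of radius
$r/m_j$ about $x_j$. On that ball $|Du_j|\leq2m_j$, and $u_j$ vanishes at any
points of $\del X$.

Pass to a subsequence with $x_j\to x$, and choose holomorphic coordinates near
$x$ in which $h(x)$ is the identity. Let $G_j(z)$ be the matrix of $h+u_j$ at the
point $x_j+z/m_j$. Along a further subsequence, the domains of the $G_j$ converge
smoothly to $\C^n$ or to a closed half-space containing $0$. Their boundary values
converge smoothly to the identity. On bounded sets $G_j$, $G_j^{-1}$ and $dG_j$
are uniformly bounded.

After rescaling, the terms of (\ref{system}) which involve $P_j$, the connection
coefficients of $h$, or no derivatives of $u_j$ carry a factor $m_j^{-1}$ or
$m_j^{-2}$. Each entry of $G_j$ therefore solves a uniformly elliptic scalar
equation with Lipschitz coefficients and locally bounded right side. The interior
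and boundary $W^{2,p}$ estimates give local $C^{1,\alpha}$ bounds, and the
Schauder estimates then give local $C^{2,\alpha}$ bounds \cite{GT}.

A subsequence converges locally in $C^2$ to a metric $G$ which satisfies the
hypotheses of Lemma \ref{liouville}. Since $G$ has trace $n$, it is constant. But
$dG(0)\neq0$ by the choice of $m_j$, a contradiction.
\end{proof}

The same linear estimates now bound all higher derivatives of $u$ on compact
subsets of $\{\eta>0\}$, in terms of the data.

\section{Existence}

Fix $\alpha\in(0,1)$. Let $\mathcal B$ be the Banach space of $h$-traceless
Hermitian forms of class $C^{1,\alpha}$ on $X$ which vanish on $\del X$.

\begin{prop}\label{degree}
Suppose that (\ref{adm}) holds on $X$, or that $X$ carries a smooth strictly
plurisubharmonic function. Then there is a smooth $u\in\mathcal B$ such that
$g=h+u$ is a metric with $S(g)=P+fg$ for some smooth function $f$.

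In the first case, for each $\Lambda>1$ there is moreover a connected set
$\mathcal C\subset[1,\Lambda]\times\mathcal B$, projecting onto $[1,\Lambda]$,
such that each $(\lambda,u)\in\mathcal C$ gives such a solution with $\lambda P$
in place of $P$.
\end{prop}

\begin{proof}
Solutions of (\ref{system}) of class $C^{2,\alpha}$ which vanish on $\del X$ are
smooth. By Proposition \ref{czero}, and Proposition \ref{gradient} with
$\eta=1$, they satisfy (\ref{equiv}) and $\|u\|_{\mathcal B}\leq C$, with $K$ and
$C$ independent of $t$. Let
\[
\mathcal O=\Bigl\{u\in\mathcal B:\ \|u\|_{\mathcal B}<C+1,\quad
h+u>\tfrac1{2K}h\Bigr\}.
\]
For $u\in\overline{\mathcal O}$ and $g=h+u$, define $T_t(u)$ to be the
$h$-traceless solution $v$ of
\begin{equation}\label{linear}
v-L_gv=u-\pi_g\bigl(N(g)+tR(g)-P_t\bigr),\qquad v|_{\del X}=0 .
\end{equation}
This linear problem has scalar principal part, so it is Fredholm of index zero
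from $C^{2,\alpha}$ to $C^\alpha$. Since
$\Delta_g|v|_h^2\geq2\langle L_gv,v\rangle_h$, the maximum principle gives
$\sup|v|_h\leq\sup|v-L_gv|_h$. So (\ref{linear}) is uniquely solvable. By the
Schauder estimates, $T:[0,1]\times\overline{\mathcal O}\to\mathcal B$ is
continuous and compact. Its fixed points solve (\ref{system}), and hence none
lies on $\del\mathcal O$. The Leray--Schauder degree $\deg(I-T_t,\mathcal O,0)$ is
therefore independent of $t$.

By Proposition \ref{czero}(1), the only fixed point of $T_0$ is $u=0$. Since
$\pi_gh=-u$, the right side of (\ref{linear}) at $t=0$ is $-\pi_gN(g)$. Thus
$\|T_0(u)\|_{\mathcal B}=O(\|u\|^2_{\mathcal B})$, and the degree is $1$. So
$T_1$ has a fixed point, which proves the first claim.

If $P$ satisfies (\ref{adm}), then so does $\lambda P$ for $\lambda\geq1$, with
no larger $\kappa$. We may thus choose one set $\mathcal O$ for all
$\lambda\in[1,\Lambda]$. The resulting family of maps $T_1$ has degree $1$ and no
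fixed points on $\del\mathcal O$. By the continuation theorem of Leray and
Schauder \cite{LS}, the fixed point set of such a family contains a connected set
meeting both ends of the parameter interval. This is $\mathcal C$.
\end{proof}

It remains to choose the conformal factor. If $S(g)=P+fg$, then by
(\ref{conformal})
\begin{equation}\label{trace}
S(e^\phi g)=P+(f-\Delta_g\phi)\,g .
\end{equation}
If $M$ is compact and $\rho$ is the Ricci form of $\Upsilon$, then
(\ref{conformal}) also gives
$nf=\tr_g(\rho-P)-\Delta_g\log(\det g/\Upsilon)$. Hence
\begin{equation}\label{sign}
n\,c_g(f)=c_g\bigl(\tr_g(\rho-P)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Extend $h$ to a smooth metric on $X$, and let $g$ and $f$ be given by Proposition
\ref{degree}. Solve $\Delta_g\phi=f$ with $\phi|_{\del X}=0$. By (\ref{trace}),
$e^\phi g$ is the required metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
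Suppose $M$ is noncompact, and exhaust it by compact domains $X_j$ with smooth
boundary. Proposition \ref{degree} gives solutions $g_j$ on $X_j$, and these
satisfy (\ref{equiv}) with $K=\kappa$. On a fixed $X_i$, apply Proposition
\ref{gradient} to the $g_j$ with $j\geq i$, using a cutoff $\eta$ which vanishes
on $\del X_i$. This bounds all derivatives of $g_j$ on compact sets, uniformly in
$j$. A subsequence converges to a smooth metric $g$ on $M$ with $S(g)=P+fg$.

By a theorem of Malgrange \cite{Mal}, a linear elliptic operator with smooth
coefficients on a connected noncompact manifold is surjective on $C^\infty$,
provided its adjoint has the unique continuation property. Real second order
elliptic operators have this property \cite{Aro}. So we can solve
$\Delta_g\phi=f$ on $M$, and then $S(e^\phi g)=P$.

Now suppose $M$ is compact, and take $g$ and $f$ from Proposition \ref{degree}.
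Write $f=c+\Delta_g\phi$, where $c=c_g(f)$. If $c\geq0$, then
$\tilde g=e^\phi g$ satisfies $S(\tilde g)=P+ce^{-\phi}\tilde g$, which is the
second or third alternative. If $c<0$, consider
\[
\Delta_g\psi=c+e^{\phi+\psi}.
\]
As in the negative case of the Chern--Yamabe problem \cite{ACS1}, this has a
smooth solution, because very negative constants are subsolutions and very
positive constants are supersolutions. By (\ref{trace}), the metric
$\tilde g=e^{\phi+\psi}g$ satisfies $S(\tilde g)=P-\tilde g$. Finally, if
$P>\rho$ then $c<0$ by (\ref{sign}).
\end{proof}

We prove Theorem \ref{compact} in a slightly stronger form.

\begin{prop}\label{eigen}
Let $M$ be compact and let $P$ satisfy (\ref{adm}). Suppose there is a Ricci form
$\rho$ such that $\tr_g(\rho-P)\geq0$ whenever $\kappa^{-1}h\leq g\leq\kappa h$.
Then $S(g)=\lambda P$ for some smooth metric $g$ and some constant
$\lambda\geq1$.
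\end{prop}

\begin{proof}
Choose $\Lambda>1$ with $\Lambda P>\rho$, and let $\mathcal C$ be as in
Proposition \ref{degree}. For $(\lambda,u)\in\mathcal C$ and $g=h+u$, put
\[
I(\lambda,u)=c_g\bigl(\tr_g(\rho-\lambda P)\bigr).
\]
By Lemma \ref{mean}, $I>0$ holds if and only if
$\tr_g(\rho-\lambda P)-\Delta_g\phi>0$ for some smooth $\phi$. This is an open
condition on $(\lambda,u)$, and so likewise is $I<0$. We have $I\geq0$ at
$\lambda=1$, by the hypothesis and Proposition \ref{czero}(2). We have $I<0$ at
$\lambda=\Lambda$. Since $\mathcal C$ is connected, $I$ vanishes at some point of
it.

At that point $S(g)=\lambda P+fg$, and $c_g(f)=0$ by (\ref{sign}). So
$f=\Delta_g\phi$ for some $\phi$, and $S(e^\phi g)=\lambda P$.
\end{proof}

\noindent Theorem \ref{compact} is the special case $P\leq\rho$.

\section{Examples and an Obstruction}

We normalize the Fubini--Study metric as
$(h_{FS})_{i\bar j}=\del_i\del_{\bar j}\log(1+|z|^2)$.

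\begin{proof}[Proof of Corollary \ref{examples}]
On $\CP^n$ take $h=h_{FS}$. Then
$\Omega^h_{k\bar li\bar j}=h_{k\bar l}h_{i\bar j}+h_{k\bar j}h_{i\bar l}$, so
\[
\Theta_{e,e'}(v)=|h(v,\bar e)|^2-|h(v,\bar e')|^2 .
\]
Hence $\sigma_h=1$. Since $(n+1)h$ is a Ricci form, Theorem \ref{compact} applies
to $P/c$.

On the Hopf manifold take $h_{i\bar j}=\delta_{ij}/|z|^2$. This metric is locally
conformally flat, so $\sigma_h=0$. Thus $\epsilon P$ is admissible for every
$\epsilon>0$, with $\kappa=\max p_+/p_-$ independent of $\epsilon$. The Ricci form
$\rho_{i\bar j}=n\,\del_i\del_{\bar j}\log|z|^2$ is semipositive, and
$\tr_h\rho=n(n-1)$. If $\kappa^{-1}h\leq g\leq\kappa h$, it follows that
\[
\tr_g(\rho-\epsilon P)\geq\kappa^{-1}n(n-1)-\epsilon\kappa\tr_hP .
\]
This is positive for small $\epsilon$, and Proposition \ref{eigen} applies to
$\epsilon P$.
\end{proof}

Now let $M=(\CP^1)^n$. Let $h_i$ be the pullback of $h_{FS}$ from the $i$-th
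factor, and put $h=\sum h_i$. Then
$\Theta_{e,e'}=2\sum_i\bigl(h_i(e)-h_i(e')\bigr)h_i$, and therefore $\sigma_h=2$.

\begin{prop}\label{obstruction}
Let $P=\sum a_ih_i$, where the $a_i$ are positive constants. There exist a
Hermitian metric $g$ on $(\CP^1)^n$ and a function $f$ with $S(g)=P+fg$ if and
only if the numbers $2-a_i$ are all positive, all zero or all negative. A solution
with $f\equiv0$ exists only if every $a_i$ equals $2$.
\end{prop}

\begin{proof}
Any metric $g=\sum c_ih_i$ with constant $c_i>0$ has $S(g)=2h$. Taking
$c_i=|2-a_i|$, or $c_i=1$ when all $a_i=2$, proves sufficiency.

Conversely, suppose $S(g)=P+fg$, and put $\tau_i=\tr_gh_i>0$. Let $z_i$ be a local
coordinate on the $i$-th factor, and take $v=\del/\del z_i$ and $\xi=dz_i$. The
ratios $|v|_g^2/|v|_h^2$ and $|\xi|_g^2/|\xi|_h^2=\tau_i$ are globally defined
functions. We have $\Delta_g\log|\xi|_h^2=-\Delta_g\log|v|_h^2=2\tau_i$, and
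\[
\frac{P(v)}{|v|_g^2}=a_i\frac{h_i(v)}{|v|_g^2}\leq a_i\tau_i,\qquad
\frac{P(\xi^\sharp)}{|\xi|_g^2}\geq a_i\frac{h_i(\xi^\sharp)}{|\xi|_g^2}
=a_i\tau_i .
\]
Lemma \ref{bochner} therefore gives
\[
\Delta_g\log\frac{|v|_g^2}{|v|_h^2}\geq(2-a_i)\tau_i-f,\qquad
\Delta_g\log\tau_i\geq f-(2-a_i)\tau_i .
\]
Applying $c_g$ to both inequalities yields $c_g(f)=(2-a_i)\,c_g(\tau_i)$ for
every $i$. Since $c_g(\tau_i)>0$, both claims follow.
\end{proof}

Take $a_1=2$ and $a_i=3$ for $i>1$. Then $P\geq\sigma_hh$, but the equation
$S(g)=P+fg$ has no solution. So the threshold in Theorem \ref{general} is sharp in
every dimension $n\geq2$. No multiple $\lambda P$ of this K\"ahler form is a
second Chern--Ricci curvature either. For $\lambda>0$ this is Proposition
\ref{obstruction}, and for $\lambda\leq0$ it follows from (\ref{sign}) with
$\rho=2h$.

\section{Further Questions}

The pinching in Corollary \ref{examples}(1) is not a necessary condition, since
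Yau's theorem realizes a multiple of every K\"ahler form on $\CP^n$. We do not
know whether it can be dropped for forms which are not closed. The obstruction in
section 6 uses the splitting of the tangent bundle, so it says nothing about this
case.

It is also open whether every smooth Hermitian form on a Stein manifold is a
second Chern--Ricci curvature. Theorem \ref{dirichlet} gives a solution on each
compact subset. However, the bound in Proposition \ref{czero}(3) grows with the
domain, and it does not allow us to pass to a limit. Finally, we do not know
whether the solution of the Dirichlet problem is unique.

\end{document}
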